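\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{The Littlewood conjecture for compact connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Konyagin and McGehee--Pigno--Smith, a sum of $N$ distinct characters of the circle has $L^1$ norm at least $c\log N$. We extend this to every compact connected group $G$: for any finite set $A$ of irreducible representations, the kernel $\sum_{\pi\in A}d_\pi\chi_\pi$ has $L^1$ norm at least $c\log\sum_{\pi\in A}d_\pi^2$. The constant does not depend on $G$, and asymptotically it is the same as for the circle. The main step shows that if the norm is $M$ then $A$ has only $M^{O(1)}$ elements up to twisting by one-dimensional characters. For simple Lie groups we obtain the lower bound $c|A|$, again with an absolute constant, and this is attained by $SU(2)$.
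\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a compact group with Haar probability measure, and let $\widehat G$ be the set of its irreducible unitary representations up to equivalence. Write $d_\pi$ and $\chi_\pi$ for the dimension and character of $\pi\in\widehat G$. For a finite non-empty set $A\subset\widehat G$ put
\[D_A=\sum_{\pi\in A}d_\pi\chi_\pi\qquad\text{and}\qquad R(A)=\sum_{\pi\in A}d_\pi^2.\]
Convolution with $D_A$ sends a function to the part of its Fourier series indexed by $A$. This operator has rank $R(A)$, and its norm on $L^1(G)$ or $C(G)$ is $\norm{D_A}_1$.

When $G$ is the circle, Littlewood conjectured that\footnote{We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $|X|\leq CY$. Here and throughout, $C$ is an absolute constant. In particular it never depends on the group.} $\norm{D_A}_1\gg\log|A|$. Konyagin \cite{Ko} and McGehee, Pigno and Smith \cite{MPS} proved this, the latter in the stronger form
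\begin{equation}\label{eq-mps}
\int_0^1\Big|\sum_{j=1}^Nc_je^{2\pi i n_j\theta}\Big|\,d\theta\gg\log N
\end{equation}
for distinct integers $n_j$ and coefficients $|c_j|\geq1$. The same bound follows on every compact connected abelian group. Connectedness matters: an open normal subgroup of index $m$ gives a set with $R(A)=m$ and $\norm{D_A}_1=1$. One is led to ask whether commutativity matters too.

\begin{question}
Does Littlewood's bound hold on all compact connected groups, with a constant independent of the group?
\end{question}

We show that it does, and that $|A|$ may be replaced by the larger quantity $R(A)$. Call a function \emph{admissible with spectrum $A$} if it has the form $\sum_{\pi\in A}c_\pi d_\pi\chi_\pi$ with $|c_\pi|\geq 1$ for every $\pi\in A$.

\begin{theorem}\label{th-main}
Let $G$ be a compact connected group, and let $f$ be admissible with spectrum $A$. Then
\[\norm{f}_1\gg\log R(A).\]
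Moreover, if $c_0$ is a constant such that $\norm{D_A}_1\geq(c_0-o(1))\log|A|$ on the circle, then
\[\norm{D_A}_1\geq(c_0-o(1))\log R(A)\]
as $R(A)\to\infty$, uniformly over all compact connected groups.
\end{theorem}

Thus the best asymptotic constant over all compact connected groups equals the best constant for the circle. By a result of Bloom and Green \cite{BG} one may take $c_0=0.1709$. We record two consequences.

\begin{corollary}
Let $G$ be a compact connected group, and let $E\subset C(G)$ be a non-zero finite-dimensional space invariant under left and right translations.Every projection of $C(G)$ or $L^1(G)$ onto $E$ has norm $\gg\log\dim E$.
\end{corollary}
\begin{proof}
By the Peter--Weyl theorem, the coefficient spaces of the $\pi\in\widehat G$ are inequivalent irreducible representations of $G\times G$, and $E$ is the sum of those indexed by some set $A$. As in \cite{Ru}, average the projection over $G\times G$. This does not increase its norm, and by Schur's lemma the result is convolution with $D_A$. Now apply Theorem~\ref{th-main}, noting that $\dim E=R(A)$.
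\end{proof}

\begin{corollary}
Let $G$ be a compact connected group, let $A_n\subset\widehat G$ be finite sets with $R(A_n)\to\infty$, and let $0<\epsilon_n\to0$. There is $F\in C(G)$ for which $|F*D_{A_n}(1)|/(\epsilon_n\log R(A_n))$ is unbounded.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{th-main} with the uniform boundedness principle.
\end{proof}

\subsection{Previous results}
The closest earlier work that we know of is the following.
\begin{itemize}
\item Hewitt and Zuckerman \cite{HZ} extended the first bounds towards Littlewood's conjecture, due to Cohen \cite{Co} and Davenport, to compact connected abelian groups.
\item Rider \cite{Ri} gave a qualitative description of the central idempotent measures on compact groups.
\item Giulini, Soardi and Travaglini \cite{GST} proved that on each fixed compact connected semisimple Lie group the norm of an admissible function grows like a power of $|A|$. Their theorem also covers $L^p$ convolution norms for $p$ beyond a threshold. The constant and the exponent are allowed to depend on the group.
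\item Giulini and Travaglini \cite{GT} obtained sharp estimates for Lebesgue constants on a fixed compact Lie group.
\end{itemize}
On a general compact connected group, a finite set $A$ may involve any number of simple factors, of any ranks. We know of no earlier quantitative bound in that generality.

\subsection{Bounds for semisimple and simple groups}
We deduce Theorem~\ref{th-main} from \eqref{eq-mps} and the following structural result. By a simple Lie group we mean a compact connected Lie group with a non-abelian simple Lie algebra.

\begin{theorem}\label{th-struc}
Let $G$ be a compact connected group all of whose simple Lie quotients have rank at least $\ell\geq1$. Let $f$ be admissible with spectrum $A$, and put $M=\norm{f}_1$. There is a set $A_0\subseteq A$ with
\[|A_0|\leq M^{2+C/\log(\ell+1)}\]
such that every element of $A$ has the form $\gamma\otimes\pi$ with $\pi\in A_0$ and $\gamma$ one-dimensional. Furthermore $\log d_\pi\ll(\log M)^3$ for every $\pi\in A$.
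\end{theorem}

The hypothesis always holds with $\ell=1$. If $G$ is semisimple then $A_0=A$, and so $\norm{f}_1\geq|A|^c$ with $c>0$ absolute. For the $L^1$ norm, this removes the dependence on $G$ from both the constant and the exponent in \cite{GST}.

The number $2$ in Theorem~\ref{th-struc} cannot be lowered for any $\ell$. Indeed, fix a non-trivial irreducible representation, of dimension $d$, of a simple group $K$. If $A$ consists of its $N$ pullbacks to $K^N$, then $\norm{D_A}_1\leq\norm{D_A}_2=d\sqrt N$.

With a single simple factor we can determine the uniform order of growth exactly.

\begin{theorem}\label{th-simple}
If $G$ is a simple Lie group and $f$ is admissible with spectrum $A$, then $\norm{f}_1\gg|A|$.
\end{theorem}

This is sharp. For the first $N$ representations of $SU(2)$, Weyl's integration formula gives
\[\norm{D_A}_1=\frac1\pi\int_0^\pi\Big|1+2\sum_{n=1}^{N-1}\cos n\theta-(N-1)\cos N\theta-N\cos(N+1)\theta\Big|\,d\theta\leq4N.\]

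On a fixed Lie group, the classical way to bound $\norm{f}_1$ from below is to isolate an extreme frequency in Weyl's integration formula. This loses a factor equal to the order of the Weyl group. In Section~\ref{sec-test} we construct two test functions which between them remove all dependence on the rank. In Section~\ref{sec-count} we count the weights on which both are small, and in Section~\ref{sec-struc} we use hypercontractivity to deal with many factors. The last section contains two conjectures.

\subsection*{Notation}
We write $\ip{F}{\phi}=\int F\overline\phi$. In Sections~\ref{sec-test}--\ref{sec-simple}, $K$ is a simply connected simple Lie group of rank $l$. It has maximal torus $T$, Weyl group $W$, roots $\Phi\supset\Phi^+$ and fundamental weights $\omega_1,\dots,\omega_l$. Put $\rho=\sum\omega_i$, and let $h_\alpha=\ip{\rho}{\alpha^\vee}$ be the height of the coroot $\alpha^\vee$. The character of $T$ given by a weight $\nu$ is $e^\nu$.

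The irreducible representations $\pi_\lambda$ are indexed by the dominant weights $\lambda$, and Weyl's dimension formula reads
\begin{equation}\label{eq-weyl}
d_\lambda=\prod_{\alpha\in\Phi^+}\Big(1+\frac{\ip{\lambda}{\alpha^\vee}}{h_\alpha}\Big).
\end{equation}
We write $\mu\preceq\lambda$ if $\lambda-\mu$ is a non-negative integer combination of simple roots. For dominant $\mu$ and $\lambda$ this holds exactly when $\mu$ is a weight of $\pi_\lambda$. For these standard facts see \cite{BtD}, and for root systems see \cite{Bou}.

\section{Highest weight test functions}\label{sec-test}
Fix a dominant weight $\lambda$. Put $a_\alpha=\ip{\lambda}{\alpha^\vee}$ and $\Psi=\{\alpha\in\Phi:a_\alpha>0\}$, and define
\[\kappa_1(\lambda)=\prod_{\alpha\in\Psi}\frac{h_\alpha+a_\alpha}{h_\alpha+1},\qquad
\kappa_2(\lambda)=\prod_{\alpha\in\Psi}\frac{h_\alpha+a_\alpha}{h_\alpha+a_\alpha/2},\qquad
\kappa=\max(\kappa_1,\kappa_2).\]
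The first quantity is useful when $\lambda$ is large compared with the rank, and the second when it is small.

Let $\Phi_0=\{\alpha\in\Phi:a_\alpha=0\}$. This root system is generated by a subset of the simple roots, and its Weyl group $W_0$ is the stabiliser of $\lambda$. A formula of Macdonald \cite{Ma} states that the order of a Weyl group is the product of $1+1/\mathrm{ht}(\alpha)$ over the positive roots. Applied to the duals of $\Phi$ and $\Phi_0$, it gives
\begin{equation}\label{eq-mac}
\frac{|W|}{|W_0|}=\prod_{\alpha\in\Psi}\frac{h_\alpha+1}{h_\alpha},\qquad\text{and hence}\qquad\kappa_1(\lambda)=\frac{|W_0|}{|W|}d_\lambda.
\end{equation}

\begin{lemma}\label{lem-kappa}
We have $d_\lambda\leq|W|\kappa(\lambda)$ and $d_\lambda\leq\kappa(\lambda)^4$.
\end{lemma}
\begin{proof}
The first bound is immediate from \eqref{eq-mac}. For $a,h\geq1$ we have
\[\Big(\frac{h+a}{h+a/2}\Big)^3\geq\Big(\frac{h+1}{h+1/2}\Big)^3\geq\frac{h+1}{h},\]
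since $h(h+1)^2\geq(h+1/2)^3$. Therefore $\kappa_1(\lambda)\kappa_2(\lambda)^3\geq d_\lambda$.
\end{proof}

\begin{lemma}\label{lem-test}
There is a measurable function $\phi_\lambda:K\to\mathbf{C}$ such that
\begin{enumerate}
\item $|\phi_\lambda|\leq1$;
\item $\ip{\chi_\mu}{\phi_\lambda}=0$ unless $\lambda\preceq\mu$; and
\item $\ip{d_\lambda\chi_\lambda}{\phi_\lambda}=\kappa(\lambda)$.
\end{enumerate}
We may take $\phi_0=1$.
\end{lemma}
\begin{proof}
It suffices to give two functions satisfying (1) and (2), for which the inner product in (3) equals $\kappa_1(\lambda)$ and $\kappa_2(\lambda)$ respectively.

For the first, let $\sigma=\sum_{\alpha\in\Psi}\alpha$, and let $\phi$ be the class function whose restriction to $T$ is
\[\frac{(-1)^{|\Psi|}}{|W|}\sum_{w\in W}e^{w(\lambda+\sigma)}.\]
Then (1) is clear. Weyl's integration formula has density $|W|^{-1}\prod_{\alpha\in\Phi}(1-e^\alpha)$, so $\ip{\chi_\mu}{\phi}$ is the constant term of
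\begin{equation}\label{eq-ct}
\frac1{|W|}\,\chi_\mu e^{-\lambda}\prod_{\alpha\in\Psi}(1-e^{-\alpha})^2\prod_{\alpha\in\Phi_0}(1-e^\alpha).
\end{equation}
A weight $\nu$ of $\pi_\mu$ can contribute only if $\nu=\lambda+\beta+\gamma$, where $\beta$ is a non-negative integer combination of $\Psi$ and $\gamma$ is an integer combination of $\Phi_0$.

Suppose there is such a weight, and let a bar denote averaging over $W_0$. Then $\bar\nu=\lambda+\bar\beta$. Since $W_0$ permutes both $\Psi$ and the weights of $\pi_\mu$, the vectors $\bar\beta$ and $\mu-\bar\nu$ are non-negative real combinations of simple roots. So is their sum $\mu-\lambda$. As $\mu-\lambda$ also lies in the root lattice, we have $\lambda\preceq\mu$. This proves (2).

If $\mu=\lambda$ then the same argument forces $\bar\beta=0$, and so $\beta=0$. In a $W$-invariant Euclidean norm we then have $|\lambda|^2\geq|\nu|^2=|\lambda|^2+|\gamma|^2$, so $\nu=\lambda$. This weight has multiplicity one. By Weyl's denominator formula, the last product in \eqref{eq-ct} has constant term $|W_0|$. Hence $\ip{d_\lambda\chi_\lambda}{\phi}=d_\lambda|W_0|/|W|=\kappa_1(\lambda)$.

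For the second function, let $v$ be a unit highest weight vector of $\pi_\lambda$ and put $\psi(x)=\ip{\pi_\lambda(x)v}{v}$. Let $\phi=\psi/|\psi|$, with $\phi=0$ where $\psi=0$. Since $\phi(xt)=e^\lambda(t)\phi(x)$ for $t\in T$, averaging over $T$ gives
\[\ip{\chi_\mu}{\phi}=\int_K\operatorname{tr}(\pi_\mu(x)Q)\overline{\phi(x)}\,dx,\]
where $Q$ is the orthogonal projection onto the $\lambda$-weight space of $\pi_\mu$. This proves (2), and shows that $\ip{\chi_\lambda}{\phi}=\norm{\psi}_1$.

The value of $\norm{\psi}_1$ is given by a classical product formula of Gindikin--Karpelevich type, which can be derived as follows. For each integer $n\geq0$, the vector $v^{\otimes n}$ generates a copy of $\pi_{n\lambda}$. Schur orthogonality and \eqref{eq-weyl} therefore give
\[\int_K|\psi|^{2n}=\frac1{d_{n\lambda}}=\E\Big(\prod_{\alpha\in\Psi}U_\alpha^{a_\alpha/h_\alpha}\Big)^n,\]
where the $U_\alpha$ are independent and uniform on $[0,1]$. A distribution on $[0,1]$ is determined by its moments, so $|\psi|^2$ has the same distribution as $\prod U_\alpha^{a_\alpha/h_\alpha}$. It follows that
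\[d_\lambda\norm{\psi}_1=d_\lambda\prod_{\alpha\in\Psi}\Big(1+\frac{a_\alpha}{2h_\alpha}\Big)^{-1}=\kappa_2(\lambda).\qedhere\]
\end{proof}

\section{Counting dominant weights}\label{sec-count}
The test functions control only the maximal elements of a spectrum. The following proposition lets us pass to the remaining elements.

\begin{proposition}\label{prop-count}
There is an absolute constant $C_1\geq1$ with the following properties.
\begin{enumerate}
\item For $t\geq1$, at most $C_1t$ dominant weights $\mu$ satisfy $\mu\preceq\lambda$ for some dominant $\lambda$ with $\kappa(\lambda)\leq t$.
\item If $\mu\preceq\lambda$ are dominant then $\log d_\mu\leq C_1(\log d_\lambda)^3$.
\end{enumerate}
\end{proposition}

We need two lemmas. The first is an elementary dimension estimate; see \cite{GLM} for related uniform bounds on the number of representations of small dimension.

\begin{lemma}\label{lem-binom}
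Each $\omega_i$ has positive pairing with at least $l$ coroots. If $\lambda=\sum m_i\omega_i$ is dominant and $m=\sum m_i$, then $d_\lambda\geq\binom{m+l}{l}$.
\end{lemma}
\begin{proof}
For each $1\leq h\leq l$ choose a connected set of $h$ vertices of the Dynkin diagram containing $i$. The sum of the corresponding simple coroots is a coroot of height $h$ whose pairing with $\omega_i$ is $1$. This proves the first claim, and \eqref{eq-weyl} gives $d_{m\omega_i}\geq\prod_{h\leq l}(1+m/h)=\binom{m+l}{l}$.

The logarithm of the right side of \eqref{eq-weyl} is concave on the real dominant chamber, and $\lambda$ is a convex combination of the $m\omega_i$. The second claim follows.
\end{proof}

For large rank we measure the size of a weight by the linear functional
\[b(\lambda)=\frac1l\sum_{\alpha\in\Phi^+}\ip{\lambda}{\alpha^\vee}.\]
It takes the value $2/l$ on each simple root, so $\mu\preceq\lambda$ implies $b(\mu)\leq b(\lambda)$. By Lemma~\ref{lem-binom}, $b(\lambda)\geq1$ for every non-zero dominant weight.

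\begin{lemma}\label{lem-large}
Suppose that $l\geq9$. Let $\lambda$ be dominant, let $b=b(\lambda)$, and let $\Lambda$ be the set of dominant weights $\mu$ with $b(\mu)\leq b$. Then
\begin{enumerate}
\item $d_\lambda\geq(1+b/4l)^l$;
\item $|\Lambda|\leq e^{7\sqrt b}$, and $d_\mu\leq(2l+1)^{3b}$ for all $\mu\in\Lambda$; and
\item if $b\geq4l^2$ then $\kappa(\lambda)\geq(b/8l)^l$ and $|\Lambda|\leq(220b/l^2)^l$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\lambda\neq0$. The root system is classical, so $|\Phi^+|\leq l^2$, $h_\alpha\leq2l-1$ and $\ip{\omega_i}{\alpha^\vee}\leq2$. Number the fundamental weights as in \cite{Bou}. Put $j_i=\min(i,l+1-i)$ in type $A$, and $j_i=i$ in the other types.

Let $n_i$ be the number of coroots having positive pairing with $\omega_i$. It equals $i(l+1-i)$ in type $A$, and $i(4l-3i+1)/2$ in types $B$ and $C$. In type $D$ it equals $i(4l-3i-1)/2$ for $i\leq l-2$ and $l(l-1)/2$ otherwise. Also, $\pi_{\omega_i}$ is either a spin representation or a constituent of the $j_i$th exterior power of the defining representation or its dual. Thus in every case
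\begin{equation}\label{eq-classical}
n_i\geq\max(l,\,j_il/3)\qquad\text{and}\qquad d_{\omega_i}\leq(2l+1)^{j_i}.
\end{equation}

We begin with the lower bounds. We claim that for every $\nu$ in the real dominant chamber
\begin{equation}\label{eq-omega}
\Omega(\nu):=\prod_{\alpha\in\Phi^+}\Big(1+\frac{\ip{\nu}{\alpha^\vee}}{2l}\Big)\geq\Big(1+\frac{b(\nu)}{4l}\Big)^l.
\end{equation}
Since $\log\Omega$ is concave, it suffices to check this at the vertices $\nu=u\omega_i$ of a simplex on which $b$ is constant. There $lb(\nu)\leq2un_i$, so
\[\Omega(\nu)\geq\Big(1+\frac{b(\nu)}{4n_i}\Big)^{n_i}.\]
As $(1+x/n)^n$ increases with $n$, this proves \eqref{eq-omega}. Item (1) follows because $d_\lambda\geq\Omega(\lambda)$.

Let $\lambda'$ be obtained from $\lambda$ by subtracting $1$ from each non-zero coordinate in the basis $(\omega_i)$. Then $\ip{\lambda'}{\alpha^\vee}$ is at most $a_\alpha-1$ for $\alpha\in\Psi$, and is zero for the other positive roots. Hence $\kappa_1(\lambda)\geq\Omega(\lambda')$. Moreover $b(\lambda')\geq b-b(\rho)\geq b-2l^2$, so \eqref{eq-omega} gives the first part of (3).

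Now let $\mu=\sum m_i\omega_i\in\Lambda$. By \eqref{eq-classical} we have $\sum m_ij_i\leq3b$. Since $\pi_\mu$ occurs in $\bigotimes\pi_{\omega_i}^{\otimes m_i}$, it follows that $d_\mu\leq(2l+1)^{3b}$. It also follows that, for every $u>0$,
\[|\Lambda|\leq e^{3ub}\prod_{i=1}^l(1-e^{-uj_i})^{-1}.\]
No integer occurs more than twice among the $j_i$, and
\[\log\prod_{j\geq1}(1-e^{-uj})^{-1}=\sum_{n\geq1}\frac1{n(e^{nu}-1)}\leq\frac{\pi^2}{6u}.\]
Taking $u=b^{-1/2}$ completes the proof of (2).

If $b\geq4l^2$, take $u=l/b$ instead. Then $uj_i\leq1$, so $(1-e^{-uj_i})^{-1}\leq2/(uj_i)$. Since $\prod j_i\geq l!/2^l\geq(l/2e)^l$, we obtain $|\Lambda|\leq(4e^4b/l^2)^l$. This completes the proof of (3).
\end{proof}

Using again that $(1+x/n)^n$ increases with $n$, item (1) implies that
\begin{equation}\label{eq-smallb}
\log d_\lambda\geq\frac{\sqrt b}{2}\log\Big(1+\frac{\sqrt b}{2}\Big)\qquad\text{if }l\geq9\text{ and }b\leq4l^2.
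\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-count}]
(1) By Lemma~\ref{lem-kappa}, only finitely many dominant $\lambda$ have $\kappa(\lambda)\leq t$. Choose one for which $b=b(\lambda)$ is largest. It suffices to bound the size of the set $\Lambda$ of dominant $\mu$ with $b(\mu)\leq b$.

There are finitely many root systems with $l<1760$. For these, Lemmas~\ref{lem-binom} and~\ref{lem-kappa} give
\[|\Lambda|\ll(1+b)^l\ll d_\lambda\leq|W|t\ll t.\]
Suppose then that $l\geq1760$. If $b\geq4l^2$, Lemma~\ref{lem-large}(3) gives $|\Lambda|\leq\kappa(\lambda)\leq t$. If $b_0\leq b<4l^2$, where $b_0$ is a sufficiently large absolute constant, then \eqref{eq-smallb} and Lemma~\ref{lem-large}(2) give
\[t^4\geq d_\lambda\geq e^{28\sqrt b}\geq|\Lambda|^4.\]
Finally, if $b<b_0$ then $|\Lambda|\leq e^{7\sqrt{b_0}}\ll t$.

(2) If $\lambda=0$ then $\mu=0$. Otherwise $d_\lambda\geq l+1$ by Lemma~\ref{lem-binom}. For $\alpha\in\Phi^+$, the $\alpha$-string through $\mu$ contains at least $1+\ip{\mu}{\alpha^\vee}$ weights of $\pi_\lambda$. Thus every factor in the dimension formula for $d_\mu$ is at most $d_\lambda$, and
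\[\log d_\mu\leq|\Phi^+|\log d_\lambda.\]
This suffices if $l\leq8$. It also suffices if $l\geq9$ and $b=b(\lambda)>4l^2$, since then $l\leq\log d_\lambda$ by Lemma~\ref{lem-large}(1). In the remaining case $1\leq b\leq4l^2$, and \eqref{eq-smallb} gives $b\ll(\log d_\lambda)^2$. By Lemma~\ref{lem-large}(2),
\[\log d_\mu\leq3b\log(2l+1)\ll(\log d_\lambda)^3.\qedhere\]
\end{proof}

\section{The sharp bound for simple groups}\label{sec-simple}
\begin{proof}[Proof of Theorem~\ref{th-simple}]
Pull $f$ back to the universal cover $K$ of $G$. This changes neither $\norm{f}_1$ nor $|A|$. Regard $A$ as a set of dominant weights. If $\lambda\in A$ is maximal under $\preceq$, then Lemma~\ref{lem-test} gives
\[\norm{f}_1\geq|\ip{f}{\phi_\lambda}|=|c_\lambda|\kappa(\lambda)\geq\kappa(\lambda).\]
Every element of $A$ lies below a maximal one, so $|A|\leq C_1\norm{f}_1$ by Proposition~\ref{prop-count}(1).
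\end{proof}

\section{The structure of sets with small norm}\label{sec-struc}
We shall use Bonami's inequality \cite{Bon}: a polynomial $g:\{-1,1\}^s\to\mathbf{C}$ of degree at most $r$ satisfies $\norm{g}_4\leq3^{r/2}\norm{g}_2$, where the norms refer to the uniform probability measure. By H\"older's inequality $\norm{g}_2^3\leq\norm{g}_1\norm{g}_4^2$, and so
\begin{equation}\label{eq-bonami}
\norm{g}_2\leq3^r\norm{g}_1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-struc}]
The image of $G$ under $\bigoplus_{\pi\in A}\pi$ is a compact connected Lie group. It is therefore a quotient of
\[Z\times K_1\times\dots\times K_s\]
by a finite central subgroup, where $Z$ is a torus and the $K_i$ are simple and simply connected. Each $K_i$ has rank at least $\ell$. We regard $f$ as a function on this product, which does not change its norm.

Let $K=\prod K_i$. Its irreducible representations are indexed by tuples $\lambda=(\lambda_i)$ of dominant weights, which we order coordinatewise. Write
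\begin{equation}\label{eq-fibres}
f(z,x)=\sum_{\lambda\in B}P_\lambda(z)d_\lambda\chi_\lambda(x)\qquad(z\in Z,\ x\in K).
\end{equation}
Here each $P_\lambda$ is a non-zero trigonometric polynomial whose coefficients are some of the $c_\pi$. Since $P_\lambda(z)=\ip{f(z,\cdot)}{\chi_\lambda/d_\lambda}$, we have
\begin{equation}\label{eq-pnorm}
1\leq\norm{P_\lambda}_1\leq M.
\end{equation}
Two elements of $A$ with the same $\lambda$ differ by a one-dimensional character of $Z\times K$. This character is trivial on the finite central subgroup above, and so defines a character of $G$. For the first assertion it therefore suffices to bound $|B|$.

Define
\[S(\lambda)=\{i:\lambda_i\neq0\},\qquad\phi_\lambda(x)=\prod_{i\in S(\lambda)}\phi_{\lambda_i}(x_i),\qquad\kappa(\lambda)=\prod_{i\in S(\lambda)}\kappa(\lambda_i).\]
By Lemma~\ref{lem-test}(2) with $\mu=0$, each factor of $\phi_\lambda$ has mean zero. If $\lambda$ is maximal in $B$ then the same lemma gives
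\begin{equation}\label{eq-max}
\ip{f(z,\cdot)}{\phi_\lambda}=\kappa(\lambda)P_\lambda(z).
\end{equation}
Integrating the absolute value over $z$ shows that $\kappa(\lambda)\leq M$. By Lemmas~\ref{lem-binom} and~\ref{lem-kappa},
\begin{equation}\label{eq-dim}
(\ell+1)^{|S(\lambda)|}\leq d_\lambda\leq M^4.
\end{equation}

Any $\mu\in B$ lies below a maximal $\lambda$. By Proposition~\ref{prop-count}(2) and \eqref{eq-dim},
\[\log d_\mu\leq C_1\sum_i(\log d_{\lambda_i})^3\leq C_1(4\log M)^3,\]
which is the last assertion of the theorem. Moreover $S(\mu)\subseteq S(\lambda)$, so every term of \eqref{eq-fibres} depends on at most
\[r:=\frac{4\log M}{\log(\ell+1)}\]
of the variables $x_i$.

Let $\mathcal S$ be the family of sets $S(\lambda)$ with $\lambda$ maximal in $B$. For $S\in\mathcal S$, let $\kappa_S$ be the largest value of $\kappa(\lambda)$ among the maximal $\lambda$ with $S(\lambda)=S$. We claim that
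\begin{equation}\label{eq-square}
\sum_{S\in\mathcal S}\kappa_S^2\leq36^rM^2.
\end{equation}
To see this, choose $z\in Z$ and $x^+,x^-\in K$ independently according to Haar measure. For $\epsilon\in\{-1,1\}^s$ put
\[g(\epsilon)=f(z,x_1^{\epsilon_1},\dots,x_s^{\epsilon_s}),\]
where the superscript selects $x_i^+$ or $x_i^-$. Then $g$ is a random polynomial of degree at most $r$, and $\E\norm{g}_1=M$. Its Fourier coefficients are
\[\widehat g(S)=2^{-s}\sum_\epsilon g(\epsilon)\prod_{i\in S}\epsilon_i.\]

Let $\lambda$ be a maximal element attaining $\kappa_S$, and fix $z$ and $\epsilon$. If $\epsilon_i=-1$ for some $i\in S$, then the mean of $g(\epsilon)\overline{\phi_\lambda(x^+)}$ over $x^\pm$ is zero, as we see by integrating over $x_i^+$ first. Otherwise this mean is $\kappa_SP_\lambda(z)$, by \eqref{eq-max}. Hence
\[\E_{x^\pm}\,\widehat g(S)\overline{\phi_\lambda(x^+)}=2^{-|S|}\kappa_SP_\lambda(z),\]
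and so $\E|\widehat g(S)|\geq2^{-r}\kappa_S$ by \eqref{eq-pnorm}. Minkowski's inequality, Parseval's identity and \eqref{eq-bonami} now give
\[2^{-r}\Big(\sum_{S\in\mathcal S}\kappa_S^2\Big)^{1/2}\leq\E\Big(\sum_S|\widehat g(S)|^2\Big)^{1/2}=\E\norm{g}_2\leq3^rM,\]
which is \eqref{eq-square}.

It remains to count, for each $S\in\mathcal S$, the $\mu\in B$ which lie below a maximal $\lambda$ with $S(\lambda)=S$. To such a $\lambda$ attach the integers $q_i=\lfloor\log_2\kappa(\lambda_i)\rfloor\geq0$ for $i\in S$. They satisfy $\prod2^{q_i}\leq\kappa_S$. By Proposition~\ref{prop-count}(1), the number of $\mu$ arising from a given tuple $(q_i)$ is at most
\[\prod_{i\in S}C_12^{q_i+1}\leq\kappa_S^2\prod_{i\in S}2C_12^{-q_i}.\]
Summing over the tuples gives at most $(4C_1)^r\kappa_S^2$. Summing over $S$ and using \eqref{eq-square}, we conclude that
\[|B|\leq(144C_1)^rM^2=M^{2+C/\log(\ell+1)},\]
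where $C=4\log(144C_1)$.
\end{proof}

\section{The logarithmic bound}
\begin{proof}[Proof of Theorem~\ref{th-main}]
We keep the notation of the previous proof, with $\ell=1$. Let $P$ be one of the polynomials $P_\lambda$ in \eqref{eq-fibres} with the largest number of terms, say $N$. Then $R(A)\leq N|B|\max_{\mu\in B}d_\mu^2$, and so
\begin{equation}\label{eq-rank}
\log R(A)\leq\log N+O\big(\log M+(\log M)^3\big).
\end{equation}
Identify $Z$ with $(\mathbf{R}/\mathbf{Z})^k$. For large integers $q$, the polynomial $P(\theta,q\theta,\dots,q^{k-1}\theta)$ has $N$ distinct frequencies and the same coefficients as $P$. By Weyl's criterion, its $L^1$ norm on the circle tends to $\norm{P}_1$ as $q\to\infty$.

It follows from \eqref{eq-mps} and \eqref{eq-pnorm} that $\log N\ll M$. Since $M\geq1$, \eqref{eq-rank} now gives $\log R(A)\ll M$.

Finally let $f=D_A$. We may assume that $M\leq c_0\log R(A)$, in which case \eqref{eq-rank} gives
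\[\log N\geq\log R(A)-O\big((\log\log R(A))^3\big)\]
for large $R(A)$. All the non-zero coefficients of $P$ are now equal to $1$. By the same passage to the circle,
\[M\geq\norm{P}_1\geq(c_0-o(1))\log N\geq(c_0-o(1))\log R(A).\qedhere\]
\end{proof}

\section{Possible extensions}
Theorems~\ref{th-main} and~\ref{th-simple} have the correct order of magnitude. For semisimple groups, Theorem~\ref{th-struc} reaches the correct exponent only as the ranks of the factors grow. The loss is a constant factor for each non-trivial component of a representation, and we expect that it can be avoided.

\begin{conjecture}
If $G$ is a compact connected semisimple Lie group and $f$ is admissible with spectrum $A$, then $\norm{f}_1\gg|A|^{1/2}$.
\end{conjecture}

We cannot prove this even for powers of $SU(2)$.

One may also consider idempotents which are not central. Here a lower bound in terms of the rank of the operator is impossible. On $SU(2)$, the function $d_\lambda\psi$ from the proof of Lemma~\ref{lem-test} defines a convolution projection of rank $d_\lambda$ and norm $\kappa_2(\lambda)<2$. We know of no obstruction to a bound in terms of the number of representations.

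\begin{conjecture}
Let $G$ be a compact connected group, and let $f\in L^1(G)$ satisfy $f*f=f$. If the Fourier transform of $f$ is non-zero at exactly $N\geq1$ elements of $\widehat G$, then $\norm{f}_1\gg\log N$.
\end{conjecture}

\end{document}
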